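\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\leb}{\mathrm{Leb}}

\begin{document}

\title{On uniqueness and short time behavior of\\ the modified Arratia flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The modified Arratia flow is a system of coalescing particles on the line whose diffusion rates are inversely proportional to their masses. Its uniqueness for non-atomic initial mass distributions has been open. We prove pathwise uniqueness and strong existence for a class of such distributions. The class contains self-similar Cantor measures of every dimension below $1/3$, and almost every arrangement of any sequence of gaps with a small exponent of convergence. This gives a scaling limit for finite systems with heavy-tailed spacings. The uniform initial distribution is not covered. We also prove Varadhan's formula, in the Wasserstein topology, for every initial distribution with a moment of order greater than two. The rate is half the squared Wasserstein distance if and only if the initial distribution has no atoms.
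\end{abstract}

\section{Introduction}

The modified Arratia flow is a version of coalescing Brownian motions~\cite{Arratia} in which particles carry mass. Masses add up at collisions, and a particle of mass $m$ has diffusion rate $1/m$. Konarovskyi constructed the system for particles starting from the integers~\cite{K10}, from the uniform distribution on an interval~\cite{K17a}, and from any distribution $\mu$ with a finite moment of order $2+\eps$~\cite{K17}. Let $\mu$ have total mass one and let $g$ be its quantile function. Then the flow is a solution of
\begin{equation}\label{sde}
dX(t)=\pr_{X(t)}\,dW(t),\qquad X(0)=g,
\end{equation}
in the cone $L_2^{\uparrow}$ of non-decreasing functions from $L_2[0,1]$. Here $W$ is a cylindrical Wiener process and $\pr_f$ is the orthogonal projection onto the $\sigma(f)$-measurable functions. The process $\mu_t=X(t)_\#\leb$ was proposed in~\cite{KvR,K17} as a Brownian motion on the Wasserstein space, in the spirit of~\cite{vRS}.

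Two questions about this proposal have remained open. The first is whether the equation determines the process. Uniqueness in law is known for finitely many particles and for particles starting from the integers~\cite{K10}. For a continuum of particles the flow is only obtained as a limit along a subsequence, and its uniqueness is posed as a main open problem in~\cite{KvR,KM}. The second is whether the short time behavior of $\mu_t$ is governed by the Wasserstein distance for every $\mu$, as conjectured in the introduction of~\cite{K17}. We answer the first question for a class of singular distributions and the second in full.

We call~\eqref{sde} \emph{well posed at $g$} if pathwise uniqueness holds and there is a strong solution. In this case the law of the flow is unique. Moreover, the finite systems started from any uniformly bounded step functions $g_n\to g$ in $L_2$ converge to it in distribution (see Section~\ref{ss_known}). Our first main result is the following.

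\begin{thm}\label{thm_unique}
\begin{enumerate}
\item[(a)] There is a universal constant $\beta_0>0$ with the following property. Let $\gamma_1\geq\gamma_2\geq\dots>0$ satisfy $\sum_j\gamma_j^{\beta_0}<\infty$, and let $U_1,U_2,\dots$ be independent and uniform on $[0,1]$. Then for almost every realization of $(U_j)$ equation~\eqref{sde} is well posed at
$$
g=\sum_{j\geq1}\gamma_j\I_{[U_j,1]}.
$$
\item[(b)] For each $\eps>0$ there is $c>0$ with the following property. Let $M\geq2$ be an integer and $0<\rho\leq cM^{-3-\eps}$. Let $\mu$ be the self-similar measure on $[0,1]$ that consists of $M$ equally spaced copies of itself, each of length $\rho$ and mass $1/M$. Then~\eqref{sde} is well posed at the quantile function of $\mu$.
\end{enumerate}
\end{thm}

In both cases $\mu$ has no atoms, so uncountably many particles of zero mass are present at the start. Part (a) applies to almost every path of a driftless subordinator with Blumenthal--Getoor index less than $\beta_0$. In part (b) the dimension of $\mu$ is $\ln M/\ln(1/\rho)$, and every value in $(0,1/3)$ is attained for large $M$. Both parts follow from one deterministic criterion, Theorem~\ref{thm_criterion}.

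Uniqueness yields a scaling limit that does not depend on the details of the initial configuration.

\begin{cor}\label{cor_scaling}
Let $x_1^n(t)\leq\dots\leq x_n^n(t)$ be the system of $n$ particles of unit mass with $x_1^n(0)=0$. Let the initial spacings be independent copies of a positive random variable $\xi$ with $\p\{\xi>x\}\sim x^{-\beta}$ as $x\to\infty$, where $0<\beta<\beta_0$. Then
$$
X_n(u,t)=n^{-1/\beta}x^n_{\lfloor nu\rfloor+1}\big(n^{1+2/\beta}t\big)
$$
converges in distribution in $C([0,\infty),L_2)$. The limit is the unique solution of~\eqref{sde} whose initial condition is an independent driftless subordinator with L\'evy measure $\beta x^{-1-\beta}dx$.
\end{cor}

\begin{rem}
Theorem~\ref{thm_unique} is a partial solution of the uniqueness problem. The proof uses gaps of the support of $\mu$ on many scales. It says nothing about the uniform distribution, and that case remains open. We have not optimized $\beta_0$.
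\end{rem}

Our second main result needs no uniqueness and holds for every solution. Let $\Pp_2$ be the space of probability measures on $\R$ with finite second moment, endowed with the quadratic Wasserstein distance $d_{\mathcal W}$. Let $\M_\mu\subset\Pp_2$ be the set of images of $\mu$ under non-decreasing maps from $L_2(\mu)$. Put
$$
I_\mu(\nu)=\tfrac12d_{\mathcal W}^2(\mu,\nu)\ \text{ if }\nu\in\M_\mu,\qquad I_\mu(\nu)=+\infty\ \text{ otherwise}.
$$

\begin{thm}\label{thm_varadhan}
Let $\mu$ have a finite moment of some order greater than two, and let $X$ be any solution of~\eqref{sde}. For every Borel set $A\subset\Pp_2$ with interior $A^\circ$,
$$
-\inf_{A^\circ}I_\mu\leq\varliminf_{\eps\to0}\eps\ln\p\{\mu_\eps\in A\}\leq\varlimsup_{\eps\to0}\eps\ln\p\{\mu_\eps\in A\}\leq-\inf_AI_\mu .
$$
In particular, the formula
\begin{equation}\label{varadhan}
\lim_{\eps\to0}\eps\ln\p\{\mu_\eps\in A\}=-\tfrac12d_{\mathcal W}^2(\mu,A)
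\end{equation}
holds for all Borel sets $A\subset\overline{A^\circ}$ if and only if $\mu$ has no atoms.
\end{thm}

So the conjecture of~\cite{K17} is true for non-atomic $\mu$ and needs a correction otherwise. Konarovskyi and von Renesse~\cite{KvR} proved~\eqref{varadhan} for the uniform distribution, and remarked that their arguments can be adapted to other initial measures. They derived it from a large deviation principle in a weighted $L_2$-space, and therefore treated special sets, such as displacement convex sets that are closed and have non-empty interior in this weaker topology. Theorem~\ref{thm_varadhan} holds in the Wasserstein topology itself and is new even for the uniform distribution.

Both theorems rest on one observation. Measure the lifetime of a gap between particles in units of its own quadratic variation. These lifetimes have explicit laws, and they are negatively dependent for every solution (Lemma~\ref{lem_neg}). The proof is a martingale version of Slepian's comparison~\cite{Slepian}. From it we deduce that any solution merges the particles in the order prescribed by the gaps of $\mu$ on most scales. Two solutions with the same noise then share a fine partition into clusters, and such a partition determines the subsequent evolution.

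Large gaps were used to decouple parts of the system on a single scale in~\cite{K10,DKvR}. The description of a one-dimensional system by a convex primitive is classical for sticky particles~\cite{BG}. The change of measure in the lower bound of Theorem~\ref{thm_varadhan} is the standard one, used also in~\cite{KvR}.

\subsection{Organization of the article}

Section~\ref{s_def} fixes the notation and recalls the facts needed from~\cite{K17}. Negative dependence and a bound for the number of particles are proved in Section~\ref{s_est}. Section~\ref{s_crit} contains the uniqueness criterion. It is applied in Section~\ref{s_ex} to prove Theorem~\ref{thm_unique} and Corollary~\ref{cor_scaling}. Theorem~\ref{thm_varadhan} is proved in Section~\ref{s_var}.

\section{The main definitions}\label{s_def}

\subsection{Solutions and known facts}\label{ss_known}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $L_2=L_2[0,1]$. Elements of $L_2^\uparrow$ are taken right continuous. Throughout, $g\in L_2^\uparrow\cap L_{2+\eps}$ for some $\eps>0$, and $\zeta$ is a standard normal random variable.

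Let $W$ be a cylindrical Wiener process with respect to a filtration $(\F_t)$. A \emph{solution} of~\eqref{sde} is a continuous adapted $L_2^\uparrow$-valued process $X$ with $\E\|X(t)\|^2<\infty$ such that
$$
(X(t),h)=(g,h)+\int_0^t\pr_{X(s)}h\cdot dW(s),\qquad h\in L_2 .
$$
Every modified Arratia flow in the sense of~\cite{K17} is such a solution on an extension of its probability space, and conversely~\cite[Section~3]{KM}. \emph{Pathwise uniqueness} means that two solutions with the same $W$ and $(\F_t)$ coincide. We use the following results of~\cite{K17}, numbered as in its arXiv version.

\begin{enumerate}
\item[(P1)] (Propositions 2.2 and 6.2.) Almost surely, $X(t)$ is a step function for all $t>0$, and the finite set $S(t)\subset(0,1)$ of its jump points decreases in $t$. Also $X(t)$ is constant on every interval on which $g$ is constant. The number of particles $N(t)=|S(t)|+1$ satisfies $\E\int_0^tN(s)ds<\infty$.

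\item[(P2)] (Proposition 2.3 and Theorem 6.4.) The process $X$ has a version for which $u\mapsto X(u,\cdot)\in C[0,\infty)$ is c\`adl\`ag on $(0,1)$. Each $X(u,\cdot)$ is a square integrable martingale started at $g(u)$, and
$$
d\langle X(u,\cdot),X(v,\cdot)\rangle_t=\frac{\I_{\{X(u,t)=X(v,t)\}}}{m(u,t)}\,dt .
$$
Here $m(u,t)$ is the length of the step of $X(t)$ that contains $u$.

\item[(P3)] (Proposition 5.2, Theorem 5.5 and its proof.) Solutions exist. If step functions $g_n$ are bounded in $L_{2+\eps}$ and converge to $g$ in $L_2$, then the laws of the flows started from $g_n$ are tight. Every limit point is the law of a solution started from $g$.
\end{enumerate}

By the Yamada--Watanabe theorem in the form of~\cite{Kurtz}, weak existence and pathwise uniqueness imply uniqueness in law and strong existence. So well-posedness reduces to pathwise uniqueness. The convergence of finite systems then follows from (P3).

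For $0<a<b\leq c<d<1$, property (P2) gives
\begin{equation}\label{cross}
d\langle X(b,\cdot)-X(a,\cdot),X(d,\cdot)-X(c,\cdot)\rangle_t=-\frac{\I_{\{X(a,t)<X(b,t)=X(c,t)<X(d,t)\}}}{m(b,t)}\,dt .
\end{equation}
Thus increments over disjoint intervals have a non-increasing joint quadratic variation.

\subsection{Gaps}\label{ss_gaps}

In this subsection and in Sections~\ref{s_crit} and~\ref{s_ex}, $g$ is a bounded pure jump function:
$$
g(u)=g(0)+\sum_{v\in V,\ v\leq u}\gamma_v,\qquad \gamma_v>0,
$$
where $V\subset(0,1)$ is countable. Equivalently, the support of $\mu$ is a compact set of length zero, and the $\gamma_v$ are the lengths of its gaps.

For $v\in V$ put $\Gamma_v(t)=X(v,t)-X(v-,t)$. By (P2) and monotone approximation, $\Gamma_v$ is a non-negative continuous square integrable martingale with $\Gamma_v(0)=\gamma_v$. For $0<a<b<1$ the variable
$$
X(b,t)-X(a,t)-\sum_{v\in V\cap(a,b]}\Gamma_v(t)
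$$
is non-negative and has mean zero. Together with (P1) this shows that, almost surely, $S(t)\subset V$ for all $t>0$.

Define
$$
\tau_v=\inf\{t:\ \Gamma_v(t)=0\},\qquad T_v=\langle\Gamma_v\rangle_\infty,
$$
and put $\tau_0=\tau_1=\infty$. Then $S(t)=\{v\in V:\tau_v>t\}$. For $v\in S(t)$, let $v^-<v<v^+$ be its neighbors in $S(t)\cup\{0,1\}$. By (P2),
\begin{equation}\label{rate}
\frac{d}{dt}\langle\Gamma_v\rangle_t=\frac1{v-v^-}+\frac1{v^+-v},\qquad 0<t<\tau_v .
\end{equation}
This rate is at least one, so $0<\tau_v<\infty$. Passing to the limit in~\eqref{cross} shows that $\langle\Gamma_v,\Gamma_w\rangle$ is non-increasing for $v\neq w$.

Finally, set
$$
\Psi_t(u)=\int_0^uX(y,t)dy,\qquad F_t(u)=\int_0^ug(y)dy+W(t)(\I_{[0,u]}).
$$
The function $\Psi_t$ is convex and piecewise affine, and its corners are the points of $S(t)$. If $0<s<\tau_v$, then $\pr_{X(s)}\I_{[0,v]}=\I_{[0,v]}$. Hence, almost surely,
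\begin{equation}\label{sheet}
\Psi_t(v)=F_t(v)\qquad\text{for all }v\in V\cup\{0,1\}\text{ and }t\leq\tau_v .
\end{equation}
In particular, $X$ is determined by $W$ and the times $\tau_v$.

\section{The main estimations}\label{s_est}

\subsection{Negative dependence}

\begin{lem}\label{lem_neg}
Let $(M_i)$ be a countable family of non-negative continuous martingales with deterministic initial values $x_i$. Assume that each $M_i$ hits zero almost surely and that $\langle M_i,M_j\rangle$ is non-increasing for $i\neq j$. Then $T_i=\langle M_i\rangle_\infty$ has the law of $x_i^2/\zeta^2$. If the functions $y_i:[0,\infty)\to[0,\infty)$ are all non-decreasing or all non-increasing, then
\begin{equation}\label{neg}
\E\exp\Big(\sum_iy_i(T_i)\Big)\leq\exp\Big(\sum_i\E\big(e^{y_i(T_i)}-1\big)\Big).
\end{equation}
\end{lem}

\begin{proof}
If $x_i=0$, then $T_i=0$. So we may assume that all $x_i$ are positive, and by monotone convergence that the family is finite. Let $\psi_i\geq0$ be smooth, constant outside a compact subset of $(0,\infty)$, and all monotone in the same direction. Put
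$$
H_i(x,a)=\E\psi_i(a+x^2/\zeta^2).
$$
The variable $x^2/\zeta^2$ has the law of the time at which a Wiener process started from $x$ hits zero. Therefore $H_i$ is bounded and continuous for $x\geq0$, and satisfies $\partial_aH_i+\frac12\partial_x^2H_i=0$ for $x>0$. By It\^o's formula, $Z_i=H_i(M_i,\langle M_i\rangle)$ is a bounded martingale with terminal value $\psi_i(T_i)$. This identifies the law of $T_i$.

All the derivatives $\partial_xH_i$ have the same sign. Hence
$$
d\langle Z_i,Z_j\rangle=\partial_xH_i\,\partial_xH_j\,d\langle M_i,M_j\rangle\leq0,\qquad i\neq j.
$$
Since $Z_i\geq0$, the product $\prod_iZ_i$ is a bounded supermartingale, and
$$
\E\prod_i\psi_i(T_i)\leq\prod_i\E\psi_i(T_i).
$$
The laws of the $T_i$ have no atoms. So this inequality extends by approximation to bounded monotone $\psi_i$, and then to unbounded ones by monotone convergence. It remains to take $\psi_i=e^{y_i}$ and to use $1+x\leq e^x$.
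\end{proof}

By Section~\ref{ss_gaps}, the lemma applies to the family $(\Gamma_v)_{v\in V}$ of any solution.

\subsection{The number of particles}

Here $g$ is again an arbitrary element of $L_2^\uparrow\cap L_{2+\eps}$. Put $\Lambda(t)=\int_0^tN(s)ds$.

\begin{prp}\label{prp_count}
For every $\theta>0$,
$$
\lim_{\eps\to0}\eps\ln\p\{\Lambda(\eps)\geq\theta\}=-\infty .
$$
\end{prp}

\begin{proof}
Let $c_g=\int_{(0,1)}\sqrt{u\wedge(1-u)}\,dg(u)$. This number is finite, by Fubini's theorem and H\"older's inequality.

Take $0<u_0<\dots<u_n<1$ and put $M_i=X(u_i,\cdot)-X(u_{i-1},\cdot)$. As long as $M_i>0$, we have $m(u_{i-1},\cdot)\leq u_i$ and $m(u_i,\cdot)\leq1-u_{i-1}$. So $\langle M_i\rangle$ grows at rate at least $1/b_i$, where $b_i=u_i\wedge(1-u_{i-1})$. Thus $M_i$ hits zero, and $M_i(t)>0$ implies $T_i\geq t/b_i$. By~\eqref{cross}, Lemma~\ref{lem_neg} applies. It gives
$$
\p\{T_i\geq t/b_i\}\leq M_i(0)\sqrt{b_i/t}.
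$$
Use~\eqref{neg} with $y_i=\lambda\I_{[t/b_i,\infty)}$, where $\lambda>0$. Then refine the partition and let $u_0\to0$, $u_n\to1$. By Fatou's lemma,
$$
\E e^{\lambda|S(t)|}\leq\exp\big(e^\lambda c_g/\sqrt t\,\big).
$$

Let $t_k=2^{-k}\eps$. Since $S$ decreases, $\Lambda(\eps)\leq\eps+\sum_{k\geq1}t_k|S(t_k)|$. If $\eps$ is small and $|S(t_k)|\leq2^{k/2}\theta/(4\eps)$ for all $k\geq1$, this bound is less than $\theta$. Hence
$$
\p\{\Lambda(\eps)\geq\theta\}\leq\sum_{k\geq1}\exp\Big(-2^{k/2}\Big(\frac{\lambda\theta}{4\eps}-\frac{e^\lambda c_g}{\sqrt\eps}\Big)\Big).
$$
So the upper limit in question is at most $-\lambda\theta/4$, and $\lambda$ is arbitrary.
\end{proof}

\section{A criterion for pathwise uniqueness}\label{s_crit}

\subsection{Isolated cells}

For $k\geq1$ put
$$
r_k=2^{-k},\qquad V_k=\{v\in V:\ \gamma_v\geq r_k\}.
$$
The components of $(0,1)\setminus V_k$ are called \emph{cells of level $k$}. They form a finite family $\J_k$. For $J\in\J_k$ and each endpoint $c\in V_k$ of $J$, let
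$$
\ell_c=|J|\,r_k/\gamma_c\leq|J|.
$$
Let $\widehat J$ be the union of $J$ and the intervals $(c-\ell_c,c+\ell_c)$, with the endpoints of $J$ removed. Both $\ell_c$ and $\widehat J$ depend on the level.

Fix $p,\delta\in(0,1)$. We call $J$ \emph{isolated at level $k$} if
\begin{enumerate}
\item[(I1)] $\gamma_c\geq r_k/\delta$ for each endpoint $c\in V_k$ of $J$;
\item[(I2)] $\widehat J\subset(0,1)$ and $\sum_{w\in V\cap\widehat J}(\gamma_w/r_k)^p\leq\delta$.
\end{enumerate}
For $J\in\J_n$, let $\nu_n(J)$ be the number of levels $k\leq n$ at which the cell containing $J$ is isolated. These notions depend only on $g$.

\begin{thm}\label{thm_criterion}
Let $0<2\kappa<p<1$. There is $\delta=\delta(p,\kappa)\in(0,1)$ such that~\eqref{sde} is well posed at every bounded pure jump function $g\in L_2^\uparrow$ satisfying
\begin{equation}\label{criterion}
\varliminf_{n\to\infty}\sum_{J\in\J_n}2^{-\kappa\nu_n(J)}=0 .
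\end{equation}
\end{thm}

\subsection{Blocks}

Let $a<b$ belong to $V\cup\{0,1\}$. We call $(a,b)$ a \emph{block} of a solution if $\tau_w<\tau_a\wedge\tau_b$ for all $w\in V\cap(a,b)$. In other words, the particles with labels in $(a,b)$ merge with each other before they meet any other particle.

\begin{lem}\label{lem_cut}
Let $X$ and $Y$ be solutions with the same $W$. Almost surely, the following holds. If $0=c_0<\dots<c_m=1$ and every $(c_{i-1},c_i)$ is a block of both $X$ and $Y$, then $\tau^X_{c_i}=\tau^Y_{c_i}$ for all $i$.
\end{lem}

\begin{proof}
Suppose not. Among the points $c\in\{c_1,\dots,c_{m-1}\}$ with $\tau_c^X\neq\tau_c^Y$, choose one for which $t=\tau_c^X\wedge\tau_c^Y$ is minimal. We may assume that $t=\tau^X_c<\tau_c^Y$. By minimality, the set $C=\{c_i:\tau_{c_i}\geq t\}$ is the same for both solutions. Let $a<c<b$ be the neighbors of $c$ in $C$.

Every $c_i\in(a,b)$ has $\tau^X_{c_i}\leq t$. Every block $(c_{i-1},c_i)\subset(a,b)$ has such a point as an endpoint. Hence $X(t)$ has no jump in $(a,b)$, and $\Psi^X_t$ is affine on $[a,b]$. By~\eqref{sheet}, $\Psi_t^Y=F_t=\Psi_t^X$ at the three points $a,c,b$. Being convex, $\Psi^Y_t$ is then affine on $[a,b]$ as well. This contradicts $\tau^Y_c>t$.
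\end{proof}

The next lemma recognizes a block from the variables $T_v$ alone.

\begin{lem}\label{lem_block}
Let $J\in\J_k$ and $\widehat J\subset(0,1)$. Assume that
$$
\sum_{w\in V\cap\widehat J}T_w<r_k^2\qquad\text{and}\qquad T_c>3r_k\gamma_c\ \text{ for each endpoint $c\in V_k$ of $J$}.
$$
Then $J$ is a block.
\end{lem}

\begin{proof}
Put $t=r_k^2|J|$, and let $c\in V_k$ be an endpoint of $J$. By~\eqref{rate}, each of the two neighbors $w$ of $c$ contributes $1/|w-c|$ to the rate of $\langle\Gamma_c\rangle$.

If $|w-c|<\ell_c$, then $w\in V\cap\widehat J$, and the same term $1/|w-c|$ occurs in the rate of $\langle\Gamma_w\rangle$. So the total contribution of this $w$ over all time is at most $T_w$. The neighbors at distance at least $\ell_c$ contribute at most $2t/\ell_c=2r_k\gamma_c$ up to time $t$. Therefore
$$
\langle\Gamma_c\rangle_t\leq r_k^2+2r_k\gamma_c\leq3r_k\gamma_c<T_c,
$$
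and so $\tau_c>t$.

Now let $w\in V\cap J$. Both neighbors of $w$ lie in the closure of $J$ up to time $t\wedge\tau_w$. Hence the rate of $\langle\Gamma_w\rangle$ is at least $1/|J|$ up to this time. If $\tau_w\geq t$, this gives $T_w\geq r_k^2$, contrary to the assumption. Thus $\tau_w<t$.
\end{proof}

\begin{prp}\label{prp_most}
Let $0<2\kappa<p<1$. There is $\delta=\delta(p,\kappa)\in(0,1)$ with the following property. Let $G$ be a set of $\nu$ levels, and for $k\in G$ let $J_k\in\J_k$ be isolated at level $k$. Then for every solution
$$
\p\big\{\#\{k\in G:\ J_k\text{ is not a block}\}\geq\nu/2\big\}\leq2\cdot2^{-\kappa\nu}.
$$
\end{prp}

\begin{proof}
Choose $\sigma\in(0,\frac12)$ with $p(\frac12-\sigma)>\kappa$. Below, $C$ denotes constants that depend only on $p$ and $\sigma$. For $w,c\in V$ define
$$
Y_w=\sum_{k\in G:\ w\in\widehat J_k}\min\{1,T_w/r_k^2\},\qquad
Z_c=\#\{k\in G:\ c\in\partial J_k,\ T_c\leq3r_k\gamma_c\}.
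$$
By Lemma~\ref{lem_block}, the number of $k\in G$ for which $J_k$ is not a block is at most $\sum_wY_w+\sum_cZ_c$. Note that $Y_w$ is a non-decreasing function of $T_w$, and $Z_c$ is a non-increasing function of $T_c$.

Let $w$ belong to one of the sets $\widehat J_k$, let $k(w)$ be the largest such $k\in G$, and put $x=T_w/r_{k(w)}^2$. Then
$$
Y_w\leq\sum_{i\geq0}\min\{1,4^{-i}x\}.
$$
This sum is at most $4x/3$ if $x\leq1$, and at most $3+\log_4x$ if $x>1$. In both cases $2^{pY_w}-1\leq8x^{p/2}$. Since $\E|\zeta|^{-p}<\infty$, condition (I2) gives
$$
\sum_w\E\big(2^{pY_w}-1\big)\leq C\sum_w(\gamma_w/r_{k(w)})^p\leq C\delta\nu .
$$
By~\eqref{neg} and Markov's inequality,
\begin{equation}\label{ldY}
\p\Big\{\sum_wY_w\geq(\tfrac12-\sigma)\nu\Big\}\leq2^{-p(1/2-\sigma)\nu}e^{C\delta\nu}.
\end{equation}

Next write $T_c=\gamma_c^2/\zeta_c^2$, where $\zeta_c^2$ has the law of $\zeta^2$. By (I1), each level counted by $Z_c$ satisfies
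$$
\frac1{3\zeta_c^2}\leq\frac{r_k}{\gamma_c}\leq\delta .
$$
So either $Z_c=0$ or $1\leq Z_c\leq1+\log_2(3\delta\zeta_c^2)$. Hence $2^{Z_c/\sigma}-1\leq(6\delta\zeta_c^2)^{1/\sigma}$, and the mean of the right side is at most $C\delta$. At most $2\nu$ points $c$ are involved. Using~\eqref{neg} again, we get
\begin{equation}\label{ldZ}
\p\Big\{\sum_cZ_c\geq\sigma\nu\Big\}\leq2^{-\nu}e^{C\delta\nu}.
\end{equation}
If $\delta$ is small enough, both~\eqref{ldY} and~\eqref{ldZ} are at most $2^{-\kappa\nu}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_criterion}}

Take $\delta$ from Proposition~\ref{prp_most}. Let $X$ and $Y$ be solutions with the same $W$, and fix a level $k_0$. For $n\geq k_0$, call $J\in\J_n$ \emph{covered} if it is contained in a cell of some level $k\in[k_0,n]$ that is a block of both $X$ and $Y$.

The cell $J$ is contained in isolated cells of at least $\nu_n(J)-k_0$ levels from $[k_0,n]$. If $J$ is not covered, then for one of the two solutions at least half of these cells are not blocks. By Proposition~\ref{prp_most},
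$$
\p\{\text{some }J\in\J_n\text{ is not covered}\}\leq4\cdot2^{\kappa k_0}\sum_{J\in\J_n}2^{-\kappa\nu_n(J)}.
$$
By~\eqref{criterion}, almost surely there is an $n$ for which all cells of $\J_n$ are covered.

Fix such an $n$. Any two cells are nested or disjoint. So the maximal common blocks among the cells of levels $k_0,\dots,n$ are the intervals of a finite partition $0=c_0<\dots<c_m=1$. None of these intervals contains a point of $V_{k_0}$, and therefore $V_{k_0}\subset\{c_1,\dots,c_{m-1}\}$. By Lemma~\ref{lem_cut}, $\tau_v^X=\tau_v^Y$ for all $v\in V_{k_0}$.

Since $k_0$ is arbitrary, this holds almost surely for all $v\in V$. Now~\eqref{sheet} gives $X=Y$. Thus pathwise uniqueness holds, and well-posedness follows as explained in Section~\ref{ss_known}. \qed

\section{Well-posedness (proofs of Theorem~\ref{thm_unique} and Corollary~\ref{cor_scaling})}\label{s_ex}

\subsection{Self-similar measures}

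\begin{proof}[Proof of Theorem~\ref{thm_unique}(b)]
Choose $p\in(\frac12,1)$ and $\kappa\in(0,\frac p2)$ with $1/p+1/\kappa\leq3+\eps$. Take $\delta$ from Theorem~\ref{thm_criterion}. If $c$ is small, then $M\rho^p\leq\frac12$.

Say that $v\in(0,1)$ has generation $j$ if it is a multiple of $M^{-j}$ but not of $M^{-j+1}$. The function $g$ jumps at each such point by
$$
a_j=\frac{1-M\rho}{M-1}\,\rho^{j-1}.
$$
If $a_{j+1}<r_k\leq a_j$, the cells of level $k$ are the $M$-adic intervals of length $M^{-j}$. For such a cell $J$, the set $\widehat J$ lies in $(0,1)$ and contains no point of generation at most $j$. It contains at most $3M^i$ points of generation $j+i$. Hence
$$
\sum_{w\in V\cap\widehat J}\gamma_w^p\leq3\sum_{i\geq1}M^ia_{j+i}^p\leq6Ma_{j+1}^p .
$$
So all cells of level $k$ are isolated if $(6M/\delta)^{1/p}a_{j+1}\leq r_k\leq\delta a_j$. For each $j\geq1$, the number of such levels is at least
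$$
\Theta=\log_2(1/\rho)-p^{-1}\log_2M-C,
$$
where $C$ depends only on $p$ and $\delta$.

Let $n$ be the largest level with $r_n>a_{j+1}$. For this $n$ the sum in~\eqref{criterion} is at most $(M2^{-\kappa\Theta})^j$. If $\rho\leq cM^{-3-\eps}$ and $c$ is small, then $\kappa\Theta>\log_2M$. Thus~\eqref{criterion} holds.
\end{proof}

\subsection{Random arrangements of gaps}

For $u\in(0,1)\setminus\{U_1,U_2,\dots\}$, let $I_j=I_j(u)$ be the component of $(0,1)\setminus\{U_1,\dots,U_j\}$ that contains $u$, with $I_0=(0,1)$. Put
$$
L_j=|I_j|,\qquad D_j=\mathrm{dist}(U_j,\partial I_{j-1}),\qquad\chi_j=\ln\big(1+L_{j-1}^2/D_j^2\big).
$$
The number $\chi_j$ measures how much the $j$-th point disturbs the interval around $u$. The next lemma is a variant of the logarithmic bound for the height of a random binary search tree~\cite{Devroye}.

\begin{lem}\label{lem_crowd}
There is a universal constant $C_0$ such that almost surely, for all large $N$ and all $u$,
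$$
L_N\geq N^{-4}\qquad\text{and}\qquad\sum_{j\leq N}\chi_j\leq C_0\ln N .
$$
\end{lem}

\begin{proof}
The probability that two of the points $0,1,U_1,\dots,U_N$ are closer than $N^{-4}$ is $O(N^{-2})$. The first claim follows from the Borel--Cantelli lemma.

Fix $u$ and condition on $U_1,\dots,U_{j-1}$. With probability $L_{j-1}/2$ the point $U_j$ falls in the middle half of $I_{j-1}$, and then $L_j\leq\frac34L_{j-1}$. So the conditional mean of $L_j/L_{j-1}$ is at most $1-L_{j-1}/8$. For $0<\lambda<\frac12$, the conditional mean of $e^{\lambda\chi_j}-1$ is at most
$$
4L_{j-1}\int_0^\infty\big((1+x^{-2})^\lambda-1\big)dx .
$$
We fix a universal $\lambda>0$ for which this is at most $L_{j-1}/8$. Since
$$
e^{\lambda\chi_j}L_j/L_{j-1}\leq(e^{\lambda\chi_j}-1)+L_j/L_{j-1},
$$
the sequence $L_N\exp(\lambda\sum_{j\leq N}\chi_j)$ is a supermartingale started at $1$.

The sum $\sum_{j\leq N}\chi_j$ is constant on each component $I$ of $(0,1)\setminus\{U_1,\dots,U_N\}$. Denote its value by $\chi(I)$. Integrating in $u$, we get
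$$
\E\sum_I|I|^2e^{\lambda\chi(I)}\leq1 .
$$
By the Borel--Cantelli lemma, this sum is at most $N^2$ for all large $N$. Together with $|I|\geq N^{-4}$, this gives $\chi(I)\leq10\lambda^{-1}\ln N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_unique}(a)]
Take $p=\frac12$, $\kappa=\frac15$ and the corresponding $\delta$. Let $\sum_j\gamma_j^\beta<\infty$, where $\beta<\frac1{10}$ will be chosen below. Then $V_k=\{U_1,\dots,U_{N_k}\}$ with $N_k=O(2^{\beta k})$.

Let $n$ be large and $N=N_{2n}$. Fix $u\in(0,1)\setminus V$, and write $J_k=I_{N_k}(u)$ and $\chi=\sum_{j\leq N}\chi_j$. If $J_k$ is not isolated at a level $k\leq n$, then one of the following three cases occurs. We count the levels in each case.

\smallskip
\emph{Case 1: condition (I1) fails.} Then $J_k$ has an endpoint $U_j$ with $r_k\leq\gamma_j<r_k/\delta$. This point lies in $I_{j-1}$, so $\chi_j\geq\ln5>1$. Each $j$ accounts for at most $1+\log_2(1/\delta)$ levels. So there are at most $(1+\log_2(1/\delta))\chi$ such levels.

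\smallskip
\emph{Case 2: $\widehat J_k$ contains a point $w$ of $V_k\cup\{0,1\}$.} This includes the case $\widehat J_k\not\subset(0,1)$. Then $|w-c|<|J_k|r_k/\gamma_c$ for an endpoint $c\in V_k$ of $J_k$. Let $U_j$ be the one of the points $c,w$ with the larger index, where $0$ and $1$ are given the index zero.

If $U_j=w$, then $c$ is an endpoint of $I_{j-1}$. If $U_j=c$, then $c\in I_{j-1}$ and $w\notin I_{j-1}$. In both cases $D_j\leq|w-c|$. Also $|J_k|\leq L_{j-1}$ and $r_k\leq\gamma_j\leq\gamma_c$. Therefore
$$
1\leq\gamma_j/r_k<L_{j-1}/D_j .
$$
For a given $j$, this holds for no level if $L_{j-1}\leq D_j$, and for at most $1+\log_2(L_{j-1}/D_j)\leq3\chi_j$ levels otherwise. So there are at most $3\chi$ such levels.

\smallskip
\emph{Case 3: the sum of $(\gamma_j/r_k)^{1/2}$ over $j>N_k$ with $U_j\in\widehat J_k$ exceeds $\delta$.} The indices $j>N$ contribute at most
$$
r_n^{-1/2}\,r_{2n}^{1/2-\beta}\sum_j\gamma_j^\beta,
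$$
which is less than $\delta/2$ for large $n$. So the indices $N_k<j\leq N$ contribute more than $\delta/2$.

Call a level $k\leq n$ \emph{slow} if $|J_l|\geq2^{-(l-k)/8}|J_k|$ for all $l\in(k,2n]$. Take the smallest level $k$ that is not slow and an $l$ violating this inequality, and repeat with the levels from $l$ on. This covers the levels that are not slow by disjoint intervals $[k,l)$ with $l-k<8\log_2(|J_k|/|J_l|)$. Hence at most $8\log_2(1/L_N)$ levels are not slow.

Let $k$ be slow, $N_k<j\leq N$ and $U_j\in\widehat J_k$. Define $l=l(j)$ by $N_{l-1}<j\leq N_l$. Then $k<l\leq2n$, $\gamma_j<2r_l$ and $J_l\subset I_{j-1}\subset J_k$. So
$$
L_{j-1}\geq2^{-(l-k)/8}|J_k|,\qquad D_j\leq2|J_k|,
$$
which gives $\chi_j\geq\frac182^{-(l-k)/4}$. Consequently,
$$
(\gamma_j/r_k)^{1/2}\leq\sqrt2\cdot2^{-(l-k)/2}\leq8\sqrt2\,\chi_j\,2^{-(l-k)/4}.
$$
The sum of the right side over $k<l(j)$ is at most $60\chi_j$. So at most $120\chi/\delta$ slow levels fall under Case~3.

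\smallskip
By Lemma~\ref{lem_crowd}, the three cases together account for at most $C_1\ln N$ levels. This bound is uniform in $u$, and $C_1$ is universal. Moreover, $\ln N\leq2\beta n+O(1)$. Choose $\beta=\beta_0<\frac1{10}$ with $2C_1\beta_0<\frac12$. Then almost surely $\nu_n(J)\geq n/2$ for all large $n$ and all $J\in\J_n$. The sum in~\eqref{criterion} is therefore at most $(N_n+1)2^{-n/10}$, which tends to zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_scaling}]
Given the spacings, $X_n$ is the flow started from the step function $g_n=X_n(\cdot,0)$. By the stable limit theorem, $g_n$ converges in distribution in the Skorohod space to the subordinator $g$. By Skorohod's representation we may assume that the convergence is almost sure. Then the $g_n$ are uniformly bounded and converge to $g$ in $L_2$.

Given the ranked jumps $\gamma_j$ of $g$, the jump times are independent and uniform. Since $\beta<\beta_0$, we have $\sum_j\gamma_j^{\beta_0}<\infty$ almost surely. By Theorem~\ref{thm_unique}(a) and (P3), the conditional law of $X_n$ converges almost surely to the law of the unique solution started from $g$. It remains to take expectations.
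\end{proof}

\section{Short time behavior (proof of Theorem~\ref{thm_varadhan})}\label{s_var}

The map $f\mapsto f_\#\leb$ is an isometry from $L_2^\uparrow$ onto $\Pp_2$. It maps the closed set $K_g$ of $\sigma(g)$-measurable elements of $L_2^\uparrow$ onto $\M_\mu$. By (P1), $X(t)\in K_g$ for all $t$. We write $P_t=\pr_{X(t)}$, so that the trace of $P_t$ is $N(t)$.

\subsection{The upper bound}

Let $R(t)=\|X(t)-g\|^2$. By It\^o's formula, $dR=N\,dt+dM$, where $M$ is a local martingale with $d\langle M\rangle\leq4R\,dt$. It follows that for every $\eta>0$ the process
$$
\exp\Big(\frac{R(t)}{2(t+\eta)}-\int_0^t\frac{N(s)\,ds}{2(s+\eta)}\Big)
$$
is a positive supermartingale started at $1$. Take $t=\eps$ and $\eta=\theta\eps$ with $\theta>0$. Then for every $r\geq0$
$$
\p\{R(\eps)\geq r^2,\ \Lambda(\eps)\leq\theta^2\}\leq\exp\Big(-\frac{r^2}{2(1+\theta)\eps}+\frac{\theta}{2\eps}\Big).
$$
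Apply Proposition~\ref{prp_count} and let $\theta\to0$. We obtain
$$
\varlimsup_{\eps\to0}\eps\ln\p\{\|X(\eps)-g\|\geq r\}\leq-\frac{r^2}{2}.
$$
Since $\mu_\eps\in\M_\mu$, the upper bound follows with $r=d_{\mathcal W}(\mu,A\cap\M_\mu)$. If $A\cap\M_\mu$ is empty, the probability is zero.

\subsection{The lower bound}

Functions of the form $f=\Phi(g)$, where $\Phi:\R\to\R$ is increasing and bi-Lipschitz, are dense in $K_g$. Indeed, a non-decreasing element of $L_2(\mu)$ can be approximated by non-decreasing Lipschitz functions, and one can then add a small multiple of the identity. So it is enough to show that for every such $f$ and every $r>0$
\begin{equation}\label{lower}
\varliminf_{\eps\to0}\eps\ln\p\{\|X(\eps)-f\|<r\}\geq-\tfrac12\|f-g\|^2 .
\end{equation}

Put $h=f-g$, and for $t\in[0,\eps]$ let
$$
\varphi(t)=g+\frac t\eps h,\qquad D(t)=X(t)-\varphi(t).
$$
We have $\varphi(t)=\Phi_t(g)$ with $\Phi_t=(1-t/\eps)\,\mathrm{id}+(t/\eps)\Phi$, and the slopes of $\Phi_t$ are bounded below uniformly in $t$ and $\eps$. Hence $h=\Xi_t(\varphi(t))$, where $\Xi_t=(\Phi-\mathrm{id})\circ\Phi_t^{-1}$ is Lipschitz with a constant $L$ depending only on $\Phi$. The function $\Xi_t(X(t))$ belongs to the range of $P_t$. Therefore
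\begin{equation}\label{proj}
\|h-P_th\|\leq\|\Xi_t(\varphi(t))-\Xi_t(X(t))\|\leq L\|D(t)\| .
\end{equation}

Define a probability measure $\Q=\Q_\eps$ by
$$
\frac{d\Q}{d\p}=\exp\Big(\frac1\eps(X(\eps)-g,h)-\frac1{2\eps^2}\int_0^\eps\|P_sh\|^2ds\Big).
$$
Since $\|P_sh\|\leq\|h\|$, Novikov's condition holds, and $\E(d\Q/d\p)^2\leq e^{\|h\|^2/\eps}$. By the Cauchy--Schwarz inequality and Proposition~\ref{prp_count},
\begin{equation}\label{Qcount}
\Q\{\Lambda(\eps)\geq\theta\}\to0\quad\text{as }\eps\to0,\qquad\text{for every }\theta>0 .
\end{equation}

By Girsanov's theorem,
$$
\widetilde X(t)=X(t)-g-\frac1\eps\int_0^tP_sh\,ds,\qquad t\in[0,\eps],
$$
is a local martingale under $\Q$ with quadratic variation $\int_0^tP_sds$. So the drift of $\|D\|^2$ under $\Q$ equals $2\eps^{-1}(D,Ph-h)+N$. By~\eqref{proj}, it is at most $2L\eps^{-1}\|D\|^2+N$. Thus
$$
e^{-2Lt/\eps}\|D(t)\|^2-\Lambda(t)
$$
is a local supermartingale started at zero. Stop it when $\Lambda$ reaches $\theta$. The stopped process is bounded below by $-\theta$, and we get
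$$
\Q\{\|D(\eps)\|\geq r\}\leq e^{2L}\theta/r^2+\Q\{\Lambda(\eps)\geq\theta\}.
$$
Since $D(\eps)=X(\eps)-f$ and $\theta$ is arbitrary,~\eqref{Qcount} gives $\Q\{\|X(\eps)-f\|<r\}\to1$.

Finally,
$$
\ln\frac{d\Q}{d\p}\leq\frac1\eps(\widetilde X(\eps),h)+\frac{\|h\|^2}{2\eps},
$$
and the second moment of $(\widetilde X(\eps),h)$ under $\Q$ is at most $\eps\|h\|^2$. Hence
$$
\p\{\|X(\eps)-f\|<r\}\geq e^{-\|h\|^2/(2\eps)-\eps^{-2/3}}\,\Q\big\{\|X(\eps)-f\|<r,\ (\widetilde X(\eps),h)\leq\eps^{1/3}\big\},
$$
and the last probability tends to one. This proves~\eqref{lower}.

\subsection{The role of atoms}

If $\mu$ has no atoms, then $g$ is strictly increasing, $K_g=L_2^\uparrow$ and $\M_\mu=\Pp_2$. In this case the two bounds coincide whenever $A\subset\overline{A^\circ}$, and~\eqref{varadhan} follows.

If $\mu$ has an atom, then every measure in the closed set $\M_\mu$ has an atom. So a small open ball $A$ around a non-atomic measure does not meet $\M_\mu$. For this ball $\p\{\mu_\eps\in A\}=0$, while $d_{\mathcal W}(\mu,A)<\infty$. Thus~\eqref{varadhan} fails. The theorem is proved. \qed

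\end{document}
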